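# Virtual Network Embedding on Trees by Folding Leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figiel, Kellerhals, Niedermeier, Rost, Schmid and Zschoche proved that a minimum-cost embedding of an $r$-node virtual network into an $s$-node tree can be found in $O(3^r(s+r^2))$ time. We give a self-contained one-page proof of this theorem in full generality. We allow each node of the tree to charge an arbitrary price for each set of virtual nodes. In this larger class of instances, a leaf can be absorbed into its neighbour without changing the optimum, and we repeat this until one node remains.

## 1. The theorem

### The problem

The *request* is a directed graph with a set $R$ of $r$ nodes. Each of its nodes and arcs $z$ has a demand $d(z)\in\mathbb R_{\ge0}^\tau$. Write $d(Z)=\sum_{z\in Z}d(z)$.

The *substrate* is a directed graph on $s$ nodes. Each of its nodes and arcs $x$ has a capacity $b(x)$ and a cost $c(x)$, both in $\mathbb R_{\ge0}^\tau$. The substrate is a *tree* if its underlying simple undirected graph $T$ is a tree. An edge of $T$ may be present in one direction or in both, and opposite arcs may have different capacities and costs.

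A *placement* is any map $m$ from $R$ to the substrate nodes. An *embedding* is a placement together with a simple directed path from $m(i)$ to $m(j)$ for every request arc $(i,j)$. This path has no arcs if $m(i)=m(j)$.

A substrate node $x$ *carries* the set $Z_x$ of request nodes placed on it. A substrate arc $x$ carries the set $Z_x$ of request arcs whose paths use it. The embedding is *feasible* if $d(Z_x)\le b(x)$ coordinatewise for all $x$. Its *cost* is $\sum_x c(x)^\top d(Z_x)$.

Min-VNEP asks for a feasible embedding of minimum cost, or a report that none exists. This is the definition in [1], with the cost terms grouped by substrate element.

**Theorem 1** (Figiel et al. [1, Theorem 1]). *On tree substrates, Min-VNEP can be solved in $O(3^r s)$ time, and hence in $O(3^r(s+r^2))$ time.*

As in the analysis of [1], operations on numbers and resource vectors take unit time, as does access to tables indexed by subsets of $R$. We store subsets as bit masks. Section 4 gives the dependence on $\tau$.

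### Previous work

The simplest proof of Theorem 1 that I know of is the original one [1, Section 3]. It uses two transformations of the substrate, followed by a dynamic program whose correctness takes two inductions.

The bound stated in [1] is $O(3^r(s+r^2))$, but its analysis also gives $O(3^rs)$. Benhamiche et al. [2] quote it in the latter form and reuse its decomposition scheme for special requests with uniform demands. Earlier, Dutta, Kapralov, Post and Shinde [3] gave an $O(3^rs)$ dynamic program on trees for a different objective, minimum congestion.

### What is new

The contribution is the proof. We enlarge the class of instances so that it is closed under deleting a leaf. One identity between complete placements (Lemma 2) then replaces all four lemmas of [1]. The tree is not made binary, no nodes are added, and no partial embeddings are defined.

The ingredients have precedents. The fact that the traffic on a tree edge is a cut of the request is used in [1]. Minimizing out part of an instance into a table is classical variable elimination [4, 5]. Splitting subsets in $3^r$ steps is familiar from Dreyfus and Wagner [6]. The proof of Theorem 1 invokes no result from these or any other papers.

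## 2. The proof

### Prices

For each substrate node or arc $x$, define the *price* of carrying a set $Z$ by

$$
p_x(Z)=\begin{cases}c(x)^\top d(Z)&\text{if } d(Z)\le b(x),\\ \infty&\text{otherwise.}\end{cases}\tag{1}
$$

If an edge of $T$ is present in only one direction, add the opposite arc, with price $0$ for the empty set and $\infty$ for every other set.

Simple paths in a tree are unique, so a placement $m$ now determines all paths, and hence all sets $Z_x$. Put

$$
P(m)=\sum_x p_x(Z_x).
$$

If $m$ gives a feasible embedding into the original substrate, then $P(m)$ is its cost. Otherwise $P(m)=\infty$. So the task is to minimize $P$.

From now on, we allow each node price $p_v$ to be an **arbitrary table** $2^R\to[0,\infty]$.

### Folding a leaf

For $A\subseteq R$, let $\delta(A)$ be the set of request arcs from $A$ to $R\setminus A$. Let $u$ be a leaf of $T$ with neighbour $v$, and put

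$$
g(A)=p_u(A)+p_{uv}(\delta(A))+p_{vu}(\delta(R\setminus A)).
$$

To *fold* $u$, delete it and its two arcs, keep all other prices, and replace $p_v$ by

$$
p'_v(X)=\min_{A\subseteq X}\bigl(g(A)+p_v(X\setminus A)\bigr)\qquad(X\subseteq R).\tag{2}
$$

Let $P'$ be the objective of the resulting instance on $T-u$.

**Lemma 2.** *We have $\min P'=\min P$. Moreover, suppose that $m'$ minimizes $P'$ and places the set $X$ on $v$, and that $A$ attains the minimum in (2). Then moving $A$ from $v$ to $u$ gives a placement that minimizes $P$.*

*Proof.* Every placement $m$ in $T$ arises in exactly one way as follows: take a placement $m'$ in $T-u$, let $X$ be the set it places on $v$, and move a subset $A\subseteq X$ to $u$.

Since $u$ is a leaf, a path uses $uv$ exactly when it starts at $u$ and ends elsewhere. It uses $vu$ exactly when it ends at $u$ and starts elsewhere. Thus under $m$ the four elements $u,\ uv,\ vu,\ v$ carry

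$$
A,\qquad \delta(A),\qquad \delta(R\setminus A),\qquad X\setminus A .
$$

The move changes the arc set of a path only by adding $uv$ or $vu$. So every other substrate element carries the same set under $m$ as under $m'$. The total price $K$ of these other elements therefore depends only on $m'$, and

$$
P(m)=K+g(A)+p_v(X\setminus A),\qquad P'(m')=K+p'_v(X).
$$

By (2), for fixed $m'$ the minimum of $P(m)$ over $A$ is $P'(m')$. Minimizing over $m'$ gives both claims. ∎

### Proof of Theorem 1

Fold leaves until a single node $w$ remains, for example in reverse breadth-first order. In each fold, record a minimizing $A$ for every $X$.

The last instance has only one placement, and its price is the entry $p_w(R)$ of the final table. By Lemma 2, this is the optimum. If it is $\infty$, report infeasibility. Otherwise undo the folds as in Lemma 2 to obtain an optimal placement, and output it with its paths.

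For the running time, first tabulate $d(A)$ and $d(\delta(A))$ for all $A\subseteq R$, in $O(2^rr^2)$ time. Every initial price that the algorithm needs is then available in constant time.

A fold spends constant time on each pair $A\subseteq X\subseteq R$. (The update $A\leftarrow(A-1)\ \mathrm{AND}\ X$ steps through the subsets of $X$.) There are $3^r$ such pairs, since each request node lies in exactly one of $A$, $X\setminus A$ and $R\setminus X$. So the $s-1$ folds take $O(3^rs)$ time.

Undoing the folds and listing the at most $r^2$ paths takes $O((r^2+1)s)$ time. Since $2^rr^2=O(3^r)$, the total is $O(3^rs)$. ∎

## 3. Comparison with the original proof

When the folds are unrolled, they form a subset dynamic program of the same kind as those in [1, 3]. The saving is in what has to be constructed and proved. The numbering below follows the arXiv version of [1].

| Step in [1] | Why it is not needed here |
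|---|---|
| Lemma 1: move all node capacities to new leaves, and prove equivalence | Internal nodes and leaves have tables of the same kind. |
| Lemma 2: make the tree binary, and prove equivalence | A fold involves one edge, whatever the degree of $v$. |
| Definition 4: "desirable" partial embeddings, with reserved capacity and induced cost for request arcs leaving a subtree | Every placement places the whole request, so every path has both endpoints. |
| Lemma 3: by induction, each finite table entry is realized by a desirable embedding | Lemma 2 above lifts an optimal placement by moving one set. |
| Lemma 4: by a second induction, each feasible embedding bounds the table entries | Lemma 2 above comes from a bijection, so it gives both inequalities at once. |

Allowing arbitrary tables is what makes this work, because prices of the form (1) are not closed under folding. For example, take two request nodes of demand $1$ and no request arcs. Give $u$ and $v$ capacity $1$, with $c(u)=1$ and $c(v)=0$. After the fold, each singleton has price $0$ and the pair has price $1$. Formula (1) cannot express this, since it is additive wherever it is finite.

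## 4. By-products

Nothing in this section is needed for Theorem 1.

**Dependence on $\tau$.** Vectors are used only to tabulate demands and to evaluate $O(2^rs)$ initial prices. If $g$ is tabulated before each fold, the minimization in (2) involves only scalars. Charging $O(\tau)$ per vector operation therefore gives total time

$$
O\bigl(3^rs+\tau\,2^r(s+r^2)\bigr).
$$

**Other objectives.** Lemma 2 never uses formula (1). The algorithm thus minimizes $P$ for arbitrary node and arc prices in $[0,\infty]$, using $O(2^rs)$ price evaluations and $O(3^rs)$ further steps. This covers forbidden hosts or links, restrictions on co-location, and fixed or nonlinear charges.

The proof also remains valid if every sum of prices is replaced by a maximum, because $\min_A\max(K,h(A))=\max(K,\min_A h(A))$ for any function $h$. Taking load divided by capacity as the price of a link gives congestion minimization, the objective studied in [3].

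**Faster folds.** Equation (2) is a min-sum subset convolution of two tables on $2^R$. Two faster algorithms are known for this operation:

- For entries in $\{0,\dots,M\}$, Björklund, Husfeldt, Kaski and Koivisto [7, Theorem 3] give time $2^rM\,\mathrm{poly}(r,\log M)$.
- For entries that are $\ell$-bit integers or $\infty$, a recent preprint of Stoian [8, Corollary 2] gives deterministic time $2.9997^r\,\mathrm{poly}(r,\ell)$. It builds on the min-plus matrix product of Alman and Vassilevska Williams [9].

Either can be substituted into (2), as it could be into the recurrence of [1].

**Corollary 3.** *Suppose that all demands, capacities and costs, and a budget $k$, are nonnegative integers of at most $\beta$ bits. On tree substrates, up to factors polynomial in $r$, $\tau$, $\beta$ and $\log s$:*

1. *the existence of a feasible embedding of cost at most $k$ can be decided in time $2^r(k+1)s$, using [7];*
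2. *Min-VNEP can be solved in time $2.9997^r s$, using [8].*

*Proof.* For the first claim, let $t(y)=\min(y,k+1)$. This map commutes with minima and satisfies $t(y+z)=t(t(y)+t(z))$ on $[0,\infty]$. We may therefore truncate every table by $t$ and apply [7] with $M=k+1$ in each fold. The final entry is $t(\min P)$, which decides the question.

For the second claim, every finite table entry is a sum of initial prices of distinct substrate elements. There are fewer than $3s$ elements, and each finite initial price is at most $\tau r^2 4^\beta$. So the entries have $O(\beta+\log(\tau rs))$ bits. Apply [8] in each fold and keep its two input tables. Undoing a fold needs a minimizer for only one set $X$, which is found by scanning at most $2^r$ subsets. ∎
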